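\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Two-sided bounds for Green functions of half-spaces for unimodal L\'evy processes without scaling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the Green function of a half-space in $\Rd$, $d\ge1$, for an arbitrary isotropic unimodal L\'evy process which is not compound Poisson. No scaling condition is assumed and no Harnack inequality is used. The upper and lower bounds are given by the same expression, in which the distance between the points is multiplied by $1-\eps$ and by $1+\eps$. The constants depend only on $d$ and $\eps$. We show that $\eps=0$ is impossible in general, even for complete subordinate Brownian motions.

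For every subordinate Brownian motion which is not compound Poisson we also find a different formula, for both the Dirichlet heat kernel and the Green function. It needs no $\eps$ and holds with absolute constants. As an application, the estimates of Grzywny and Ryznar for the relativistic $\alpha$-stable process are obtained in a form uniform in $\alpha\in(0,2]$.
\end{abstract}

\textbf{Keywords:} unimodal L\'evy process, subordinate Brownian motion, relativistic stable process, Green function, ballot theorem

\textbf{Mathematics Subject Classifications:} 60J45, 60G51, 60J35

\section{Introduction}

This paper concerns the Green function $G_\HH$ of the half-space $\HH=\{x\in\Rd:x_d>0\}$ for isotropic unimodal L\'evy processes. The class contains all subordinate Brownian motions, among them the relativistic $\alpha$-stable process with generator $mI-(m^{2/\alpha}I-\Delta)^{\alpha/2}$. For that process Grzywny and Ryznar \cite{GR} found sharp estimates of $G_\HH$, with constants depending on $d$ and $\alpha$.

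Their theorem has been extended in several ways. Chen, Kim and Song \cite{CKS} estimated the relativistic heat kernel in half-space-like sets. Processes with global scaling were treated in \cite{KSV,BGR3}, damped L\'evy densities and Gaussian components in \cite{CK}, scaling of order two in \cite{KM}, and low intensity of small jumps in \cite{CKK}. The result closest to ours is due to Grzywny and Kwa\'snicki \cite{GK}. They consider unimodal processes in dimension $d\ge3$, without Gaussian component, whose L\'evy density satisfies
\begin{equation}\label{scal}
\nu(r_1)\le M(r_2/r_1)^{d+\alpha}\nu(r_2),\qquad 0<r_1<r_2,
\end{equation}
for some $\alpha<2$. This condition excludes the relativistic process. It is needed in \cite{GK} for the boundary Harnack inequality, and it is shown there that even the ordinary Harnack inequality fails for some unimodal processes.

For $x,y\in\HH$ we write throughout
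$$r=|x-y|,\qquad R=|x-y^*|,\qquad y^*=(y_1,\dots,y_{d-1},-y_d).$$
Let $\psi$ be the characteristic exponent, $p_t$ the transition density and $U$ the potential kernel. Let $V(s)\approx\psi(1/s)^{-1/2}$ be the function defined in \eqref{hV}. For $d\ge3$ the estimates of \cite{GR} and \cite{GK} both take the form
\begin{equation}\label{classical}
G_\HH(x,y)\approx \frac{V(x_d)V(y_d)}{V(R)^2}\,U(r).
\end{equation}
One would like to know whether \eqref{classical} holds for all unimodal processes. We show that it does not (Proposition \ref{counter}), but that it fails only by an arbitrarily small dilation. For \emph{every} unimodal process with unbounded $\psi$, for $d\ge3$ and $0<\eps<1$,
$$c\,U((1+\eps)r)\le\frac{V(R)^2}{V(x_d)V(y_d)}\,G_\HH(x,y)\le C\,U((1-\eps)r),$$
where $c$ and $C$ depend only on $d$ and $\eps$ (Theorem \ref{mainU}). In particular \eqref{classical} holds whenever $U$ is doubling, which covers the cases just described. The same bounds hold in all dimensions, for recurrent processes too, if $U(\cdot)$ is replaced by $\int_0^\infty p_t(\cdot)(1+t/V(R)^2)^{-1}dt$ (Theorem \ref{mainW}).

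For subordinate Brownian motions we go further and remove the dilation. Theorem \ref{mainS} gives matching upper and lower bounds for the Dirichlet heat kernel and the Green function, with constants that depend neither on the process nor on the dimension. The boundary factor is then a random variable which counts the jumps of the subordinator. We do not have a dilation-free formula for the remaining unimodal processes with non-doubling kernels.

The proofs rest on two classical combinatorial results, those of Sparre Andersen \cite{SA} and Spitzer \cite{Sp}, which take the place of the boundary Harnack inequality. From \cite{GR} we borrow the device of extracting survival probabilities from the first and the last factor of a semigroup product. The decomposition at the exit time from a small ball is used much as in \cite{BGR3,CK}. Factorizing the survival probability of a bridge into the contributions of its two ends is a familiar step in ballot theorems \cite{AR,OV}. Those theorems require some uniformity of the steps, and ours (Proposition \ref{ballot}) requires none.

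Section 2 contains notation and known facts. Section 3 starts with bridges on the half-line and ends with the theorem on subordinate Brownian motions. General unimodal processes are treated in Section 4, and the case $d\ge3$ together with the counterexample in Section 5. In the last section we return to the relativistic process.

\section{Preliminaries}

We write $f\lesssim g$ if $f\le Cg$, and $f\approx g$ if also $g\lesssim f$. Constants depend only on $d$, and on $\eps$ when it is present. In Section 3 they are absolute. The total mass of a measure $\mu$ is denoted by $\|\mu\|$.

A measure on $\Rd$ is called \emph{unimodal} if, apart from a possible atom at $0$, it has a radial density with nonincreasing profile. We use one symbol for the measure, its density and the profile. Convolutions of finite unimodal measures are unimodal.

Let $X$ be a L\'evy process such that each $X_t$ has a unimodal law under $P=P^0$. Equivalently \cite{W},
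$$\psi(\xi)=\sigma^2|\xi|^2+\int(1-\cos\langle\xi,z\rangle)\nu(z)\,dz$$
with $\nu$ radially nonincreasing. We always assume that $\psi$ is unbounded, that is, $X$ is not compound Poisson. Then $X_t$ has a density $p_t(z)\lesssim|z|^{-d}$, and $p_t=p_{t/2}*p_{t/2}$ is continuous off the origin. Put $U_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$ and $U=U_0$. For an open set $D$ with exit time $\tau_D$ let
\begin{equation}\label{hunt}
p^D_t(x,y)=p_t(x-y)-E^x[\tau_D<t;\ p_{t-\tau_D}(X_{\tau_D}-y)],
\end{equation}
and let $G^\lambda_D=\int_0^\infty e^{-\lambda t}p_t^D\,dt$, $G_D=G_D^0$. These kernels are symmetric. By dominated convergence $p_t^D(x,\cdot)$ is continuous on $D\setminus\{x\}$.

Define
\begin{equation}\label{hV}
h(s)=\frac{2d\sigma^2}{s^2}+\int\Big(1\wedge\frac{|z|^2}{s^2}\Big)\nu(z)\,dz,\qquad V(s)=h(s)^{-1/2}.
\end{equation}
Clearly $V(s)\le V(bs)\le bV(s)$ for $b\ge1$. We have $h(s)\approx\psi(1/s)$ by \cite{BGR1}. The next three groups of estimates, due to Pruitt \cite{P}, Kwa\'snicki, Ma\l ecki and Ryznar \cite{KMR}, and Bogdan, Grzywny and Ryznar, can all be found in \cite[Sections 1 and 2]{BGR2}:
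\begin{gather}
E\tau_{B(0,s)}\approx V(s)^2,\qquad P(\tau_{B(0,s)}\le t)\lesssim t\,h(s),\label{pruitt}\\
P(|X_{\tau_D}|\ge s)\lesssim h(s)\,E\tau_D,\qquad 0\in D\subset B(0,s),\label{exit}\\
P^x(\tau_\HH>t)\approx1\wedge V(x_d)/\sqrt t.\label{surv}
\end{gather}
By separating the jumps longer than $s$ we get
\begin{equation}\label{moment}
E(1\wedge|X_t|^2/s^2)\le t\,h(s).
\end{equation}
Esseen's inequality \cite{E} states that $P(|X_t|\le s)\lesssim s^d\int_{|\xi|\le1/s}e^{-t\psi(\xi)}d\xi$, and in this range $\psi(\xi)\gtrsim|\xi|^2s^2h(s)$. Applying it to $X$ and to the last coordinate $X^{(d)}$ we obtain
\begin{equation}\label{conc}
P(|X_t|\le s)\lesssim(V(s)^2/t)^{d/2},\qquad P(|X^{(d)}_t|\le s)\lesssim V(s)/\sqrt t.
\end{equation}
Finally, we note that $x_d\vee y_d\vee r\le R\le r+2(x_d\wedge y_d)$.

The following reflection bound is well known.

\begin{lem}\label{reflect}
For distinct $x,y\in\HH$ we have $p_t^\HH(x,y)\ge p_t(r)-p_t(R)$.
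\end{lem}
\begin{proof}
If $z\notin\HH$ then $|z-y|\ge|z-y^*|$. So the expectation in \eqref{hunt} does not decrease when $y$ is replaced by $y^*$. After this change it is at most $p_t(x-y^*)$, by the strong Markov property.
\end{proof}

We shall also use the Wiener--Hopf factorization in the following form; compare \cite{TT,PU}. Let $e_\lambda$ be an independent exponential time with parameter $\lambda>0$.

\begin{lem}\label{faces}
Let $(\ell_i,\xi_i)$ be a Poisson point process on $(0,\infty)\times\Rd$ with intensity $e^{-\lambda\ell}\ell^{-1}p_\ell(z)\,d\ell\,dz$. Put
$$T=\sum\ell_i,\qquad Z=\sum\xi_i,\qquad M_\pm=\sum(\xi_{i,d})^\pm.$$
Then $(T,Z,M_-)$ has the same law as $(e_\lambda,X_{e_\lambda},-\inf_{t\le e_\lambda}X_t^{(d)})$.
\end{lem}
\begin{proof}
The series converge absolutely by \eqref{moment}. Spitzer's lemma \cite{Sp} concerns $n$ real numbers in uniformly random order. It says that the negative part of their smallest partial sum has the law of $\sum_c(\text{sum over }c)^-$, where $c$ runs over the cycles of a uniform random permutation.

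Apply it to the last coordinates of the first $n=\lfloor e_\lambda/\delta\rfloor$ increments of the walk $X_{k\delta}$, conditionally on the unordered collection of these increments. The position $X_{n\delta}$ does not depend on the order. As $n$ is geometric, the numbers of cycles of lengths $k=1,2,\dots$ are independent Poisson variables with means $e^{-\lambda k\delta}/k$. Hence the Fourier--Laplace transform of $(n\delta,X_{n\delta},-\min_{k\le n}X^{(d)}_{k\delta})$ is
$$\exp\sum_{k\ge1}\frac{e^{-\lambda k\delta}}{k}\,E\Big(e^{-ak\delta+i\langle\theta,X_{k\delta}\rangle-b(X^{(d)}_{k\delta})^-}-1\Big).$$
By \eqref{moment} the expectation is $O(\sqrt{k\delta})$. So as $\delta\to0$ these Riemann sums converge, and the limit is the transform of $(T,Z,M_-)$.
\end{proof}

\section{Bridges on the half-line and subordinate Brownian motions}

All constants in this section are absolute. Let $B$ be the Brownian motion with generator $\Delta$ and transition density $g_u$. Until Theorem \ref{mainS} it is one-dimensional. For a finite set $A\subset(0,\infty)$ let
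$$F_A(x)=P(x+B_s>0\text{ for all }s\in A),$$
and let $\Theta_A$ be the point of $\{0\}\cup A$ at which $B$ is smallest.

\begin{lem}\label{free}
Let $x>0$.
\begin{itemize}
\item[(a)] $F_A(z)\le(1\vee z/x)F_A(x)$ for all $z\in\mathbb R$.
\item[(b)] $F_{A\cap(0,a]}(x)\le\pi\sqrt{b/a}\,F_{A\cap(0,b]}(x)$ for $0<a\le b$.
\item[(c)] If $A\subset(0,a]$ and $v\ge1$, then $P(x+B>0\text{ on }A,\ |B_a|>v\sqrt a)\lesssim e^{-cv^2}F_A(x)$.
\item[(d)] $Ee^{-\Theta_A/x^2}\approx F_A(x)$.
\end{itemize}
\end{lem}
\begin{proof}
(a) The hitting time of $0$ by $x+B$ has density $xs^{-1}g_s(x)$. By the strong Markov property,
$$\frac{F_A(x)}x=\int_0^\infty F_{(A-s)\cap(0,\infty)}(0)\,g_s(x)\,\frac{ds}s,$$
and this is nonincreasing in $x$. On the other hand $F_A$ is nondecreasing on $\mathbb R$.

(b) The events $\{x+B>0\text{ on }A\cap(0,a]\}$ and $\{B>0\text{ on }A\cap(a,b]\}$ are increasing in the increments of $B$. By Harris' inequality they are positively correlated. The second has probability at least $P(B>0\text{ on }[a,b])=\pi^{-1}\arcsin\sqrt{a/b}$.

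(c) Write $B_a=\sum_{j\ge0}\Delta_j$, where $\Delta_j=B_{2^{-j}a}-B_{2^{-j-1}a}$. If $|B_a|>v\sqrt a$, then $|\Delta_j|>(1-2^{-1/4})2^{-j/4}v\sqrt a$ for some $j$. This event is independent of the path before time $2^{-j-1}a$. By (b) the probability in question is $\lesssim F_A(x)\sum_j2^{j/2}\exp(-c2^{j/2}v^2)$.

(d) Fix $s>0$ and put $F=F_{(A-s)\cap(0,\infty)}$. Then $P(\Theta_A\le s)=EF(B_s-\underline B)$, where $\underline B$ is the minimum of $B$ on $\{0\}\cup(A\cap(0,s])$. Since $B_s\le B_s-\underline B\le B_s-\min_{[0,s]}B$, part (a) gives $P(\Theta_A\le s)\approx F(\sqrt s)$. Also
$$P\big(\min_{[0,s]}B>-\sqrt s,\ B_s\ge0\big)F(\sqrt s)\le F_A(\sqrt s)\le EF(\sqrt s+B_s)\lesssim F(\sqrt s).$$
Thus $P(\Theta_A\le s)\approx F_A(\sqrt s)$. Using (a) once more,
$$Ee^{-\Theta_A/x^2}=\int_0^\infty e^{-v}P(\Theta_A\le vx^2)\,dv\approx F_A(x).\qedhere$$
\end{proof}

Let $x,y,u>0$ and let $\Gamma\subset(0,u)$ be finite. Denote by $\Pi_\Gamma(x,y)$ the probability that the Brownian bridge of duration $u$ from $x$ to $y$ is positive on $\Gamma$. Put
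$$\rho=\frac{u}{x+y+\sqrt u},\qquad a=\rho^2/4\le u/4.$$

\begin{lem}\label{factor}
$\Pi_\Gamma(x,y)\approx F_{\Gamma\cap(0,a]}(x)\,F_{(u-\Gamma)\cap(0,a]}(y)$.
\end{lem}
\begin{proof}
Call the two factors $F_1$ and $F_2$. Let $B^1,B^2$ be independent copies of $B$, and let $\mathcal A_1,\mathcal A_2$ be the corresponding events for $x+B^1$ and $y+B^2$. Consider the bridge on $[0,a]$ together with its time reversal on $[0,a]$. With respect to the law of $(x+B^1,y+B^2)$ this pair has density
$$\mathcal D=\frac{g_{u-2a}(y-x-Y)}{g_u(y-x)},\qquad Y=B^1_a-B^2_a.$$
We expand the squares and use $|y-x|\le u/\rho$, $u-2a\ge u/2$ and $\rho^2\le u$. This gives
$$\exp\Big(-\frac14-\frac{|Y|}\rho-\frac{Y^2}{2\rho^2}\Big)\le\mathcal D\le\sqrt2\,e^{|Y|/\rho}.$$
Hence $\Pi_\Gamma(x,y)\le E[\mathcal D;\mathcal A_1\cap\mathcal A_2]\lesssim F_1F_2$ by Lemma \ref{free}(c).

By Harris' inequality $P(\mathcal A_i,\ B^i_a\ge\sqrt a)\gtrsim F_i$. By Lemma \ref{free}(c) there is therefore an absolute $v$ such that $P(\mathcal A_i,\ \sqrt a\le B_a^i\le v\sqrt a)\gtrsim F_i$. On the intersection of these two events $\mathcal D\gtrsim1$. Moreover, the middle part of the bridge is then positive with conditional probability at least $1-\exp(-(x+\sqrt a)(y+\sqrt a)/u)$. It remains to note that
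$$(x+\sqrt a)(y+\sqrt a)\ge\frac\rho2\Big(x+y+\frac\rho2\Big)\ge\frac u{16},$$
as is seen by considering $x+y\ge\sqrt u$ and $x+y<\sqrt u$ separately.
\end{proof}

The next statement is a ballot theorem for Gaussian steps with arbitrary variances.

\begin{prop}\label{ballot}
Let $u_1,\dots,u_n>0$ have sum $u$, and put $N(s)=\sum_i(1\wedge u_i/s^2)$. Arrange the $u_i$ in uniformly random order, and let $\Gamma$ consist of the first $n-1$ partial sums. Then
$$E\,\Pi_\Gamma(x,y)\approx\frac{N(\rho)}{\sqrt{N(x\wedge\rho)N(y\wedge\rho)}}.$$
\end{prop}
\begin{proof}
\emph{Step 1.} Place on $(0,u)$ independent Poisson marks with intensity $\rho^{-2}$. Let $\Omega$ be the event that there is at least one mark. On $\Omega$ let $e_1$ be the first mark and $u-e_2$ the last one, and put
$$A_1=\Gamma\cap(0,e_1),\qquad A_2=(u-\Gamma)\cap(0,e_2).$$
We claim that for fixed $\Gamma$,
\begin{equation}\label{marks}
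\Pi_\Gamma(x,y)\approx E[F_{A_1}(x)F_{A_2}(y);\Omega].
\end{equation}
With probability $(1-e^{-1/4})^2$ both $e_i$ are less than $a$. So the right-hand side is $\gtrsim F_1F_2$, in the notation of Lemma \ref{factor}. Conversely, by Lemma \ref{free}(b),
$$F_{A_1}(x)F_{A_2}(y)\lesssim(1\vee\sqrt{a/e_1})(1\vee\sqrt{a/e_2})\,F_1F_2.$$
The two random factors are determined by the marks in $(0,a)$ and in $(u-a,u)$. They are thus independent, and each has mean at most $3/2$. This proves \eqref{marks}. By Lemma \ref{free}(d) we may replace $F_{A_1}(x)F_{A_2}(y)$ in \eqref{marks} by $\exp(-\Theta_1/x^2-\Theta_2/y^2)$, where $\Theta_i=\Theta_{A_i}$ are computed from independent Brownian motions.

\emph{Step 2.} Let $K$ be the set of steps containing a mark, and $k=|K|$. Step $i$ belongs to $K$ with probability $1-e^{-u_i/\rho^2}$, independently of the other steps and of the order. Generate the order by independent uniform labels in $(0,1)$, and condition on $K$ with $k\ge1$. Let $\omega_1$ be the smallest and $1-\omega_2$ the largest label of a marked step. Then $A_1$ consists of the partial sums of the unmarked steps with labels below $\omega_1$. In the same way $A_2$ is built from the unmarked steps with labels above $1-\omega_2$. Given these two groups, their orders are uniform and independent.

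Suppose a group has $n'$ steps. Its Gaussian increments are exchangeable, and their joint law is continuous and invariant under changes of signs. By Sparre Andersen's theorem \cite{SA}, $j$ such increments have all partial sums positive with probability $a_j=\binom{2j}j4^{-j}$. So the set of steps preceding the minimum equals a given $j$-element subset with probability
$$\binom{n'}j^{-1}a_ja_{n'-j}=E\,D^j(1-D)^{n'-j},$$
where $D$ has the arcsine law on $(0,1)$. In other words, given $D$, each step precedes the minimum independently with probability $D$. With independent arcsine variables $D_1,D_2$ we get
\begin{equation}\label{product}
E\big[e^{-\Theta_1/x^2-\Theta_2/y^2}\,\big|\,K\big]=E\prod_{i\notin K}\big(1-D_1\omega_1\alpha_i-D_2\omega_2\beta_i\big),
\end{equation}
where $\alpha_i=1-e^{-u_i/x^2}$ and $\beta_i=1-e^{-u_i/y^2}$.

\emph{Step 3.} Let $\Sigma_1=k+\sum_{i\notin K}\alpha_i$ and $\Sigma_2=k+\sum_{i\notin K}\beta_i$. We show that \eqref{product} is comparable with $k/\sqrt{\Sigma_1\Sigma_2}$.

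For the upper bound we use $1-z\le e^{-z}$, $Ee^{-zD}\lesssim(1+z)^{-1/2}$, and $1+\omega_j(\Sigma_j-k)\ge(1\wedge k\omega_j)\Sigma_j/k$. Then \eqref{product} is
$$\lesssim\frac k{\sqrt{\Sigma_1\Sigma_2}}\,E\big(1+(k\omega_1)^{-1/2}\big)\big(1+(k\omega_2)^{-1/2}\big).$$
The $\omega_j$ are two of the spacings of $k$ uniform points. So $E\omega_j^{-1/2}\lesssim\sqrt k$ and $E(\omega_1\omega_2)^{-1/2}=\pi k$, and the last expectation is bounded.

For the lower bound consider the event
$$\omega_1+\omega_2\le4/k,\qquad D_1\le k/(2\Sigma_1),\qquad D_2\le k/(2\Sigma_2).$$
Its probability is $\gtrsim k/\sqrt{\Sigma_1\Sigma_2}$. On it the product in \eqref{product} is at least $e^{-8}$, because $1-z\ge e^{-2z}$ on $[0,1/2]$.

\emph{Step 4.} We have shown that $E\,\Pi_\Gamma(x,y)\approx E[k/\sqrt{\Sigma_1\Sigma_2};\,k\ge1]$. Each of $k,\Sigma_1,\Sigma_2$ is a sum of independent $[0,1]$-valued variables, and
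$$Ek\approx N(\rho)\ge1,\qquad E\Sigma_1\approx N(x\wedge\rho),\qquad E\Sigma_2\approx N(y\wedge\rho).$$
By the Paley--Zygmund inequality $P(k\ge Ek/2)\gtrsim1$. Together with Markov's inequality for $\Sigma_1$ and $\Sigma_2$ this gives the lower bound.

Let $Y_i$ be $\Sigma_1$ with its $i$-th summand removed. By convexity $Ee^{-zY_i}\le\exp(-(1-e^{-z})EY_i)$. Hence
$$E\frac1{1+Y_i}=\int_0^\infty e^{-z}Ee^{-zY_i}dz\le\frac{1-e^{-EY_i}}{EY_i}\le\frac2{1+EY_i}\le\frac2{E\Sigma_1}.$$
Therefore
$$E[k/\Sigma_1;\,k\ge1]=\sum_iP(i\in K)\,E(1+Y_i)^{-1}\le2Ek/E\Sigma_1.$$
The same holds for $\Sigma_2$, and the Cauchy--Schwarz inequality gives the upper bound.
\end{proof}

Let now $B$ be $d$-dimensional and $X_t=B_{S_t}$. Here $S$ is an independent subordinator with drift $b\ge0$ and unbounded Laplace exponent $\phi$. For $s>0$ and $x,y\in\HH$ put
$$N_t(s)=\frac{bt}{s^2}+\sum_{v\le t}\Big(1\wedge\frac{S_v-S_{v-}}{s^2}\Big),\qquad\rho_t=\frac{S_t}{x_d+y_d+\sqrt{S_t}}.$$

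\begin{thm}\label{mainS}
For all $d\ge1$, $t>0$ and distinct $x,y\in\HH$, with absolute constants,
$$p_t^\HH(x,y)\approx E\left[g_{S_t}(x-y)\,\frac{N_t(\rho_t)}{\sqrt{N_t(x_d\wedge\rho_t)\,N_t(y_d\wedge\rho_t)}}\right].$$
Consequently $G_\HH(x,y)$ is comparable, with the same constants, with the integral of the right-hand side over $t\in(0,\infty)$.
\end{thm}
\begin{proof}
Divide $[0,t]$ into $2^n$ equal parts. The increments $u_i$ of $S$ over these parts are positive and exchangeable. Let $\Gamma$ be the set of their partial sums lying in $(0,S_t)$. On the event that $X\in\HH$ at all division points, $X_t$ has under $P^x$ the density $E[g_{S_t}(x-y)\Pi_\Gamma(x_d,y_d)]$, $y\in\HH$. We condition on the unordered collection of the $u_i$, which determines $S_t$ and $\rho_t$, and apply Proposition \ref{ballot}.

Let $n\to\infty$. Then $\sum_i(1\wedge u_i/s^2)\to N_t(s)$ for all $s>0$, and the quotient in Proposition \ref{ballot} is at most $1$. The events above decrease almost surely to $\{\tau_\HH>t\}$. Indeed, $X^{(d)}$ is right-continuous, and $0$ is regular for $(-\infty,0)$ because $X^{(d)}$ is symmetric and not compound Poisson. This proves the estimate for almost every $y$. Both sides are continuous in $y\in\HH\setminus\{x\}$.
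\end{proof}

\begin{rem}
We have $EN_t(s)\approx t\phi(s^{-2})$. So the usual boundary factor $1\wedge(t\phi(x_d^{-2}))^{-1/2}$ corresponds to replacing the random count $N_t(x_d)$ by its mean.
\end{rem}

\section{Green function of $\HH\subset\Rd$, $d\ge1$}

From now on $X$ is a general unimodal process. Let
$$W(s,\rho)=\int_0^\infty\frac{p_t(s)}{t+V(\rho)^2}\,dt,\qquad s,\rho>0.$$
This function is nonincreasing in each variable. We begin with a lower bound.

\begin{lem}\label{lower}
For $x,y\in\HH$ and $\rho>0$,
$$G_\HH(x,y)\gtrsim V(x_d\wedge\rho)V(y_d\wedge\rho)\,W(r+2\rho,\rho).$$
\end{lem}
\begin{proof}
We use Lemma \ref{faces} with $\lambda=4h(\rho)$. For $f\ge0$ vanishing outside $\HH$,
$$\int G_\HH(x,y)f(y)\,dy\ge\lambda^{-1}E[e^{\lambda T}f(x+Z);\,M_-<x_d].$$
Insert $1=\sum_i\ell_i/T$ and apply the Mecke formula. The right-hand side becomes
$$\lambda^{-1}E\int_0^\infty\!\!\int e^{\lambda T}f(x+Z+z)\,\one_{\{M_-+z_d^-<x_d\}}\,\frac{p_\ell(z)}{\ell+T}\,dz\,d\ell.$$
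If $y=x+Z+z$, then $M_-+z_d^-=M_-\vee(M_++x_d-y_d)$. Hence for almost every $y$,
\begin{equation}\label{mecke}
G_\HH(x,y)\ge\lambda^{-1}E\Big[\int_0^\infty\frac{p_\ell(y-x-Z)}{\ell+T}\,d\ell;\ \mathcal A\Big],
\end{equation}
where $\mathcal A=\{M_-<x_d\wedge\rho,\ M_+<y_d\wedge\rho\}$. The variables $M_\pm$ are independent and have the same law. By Lemma \ref{faces} and \eqref{surv},
$$P(\mathcal A)\gtrsim\lambda\,V(x_d\wedge\rho)V(y_d\wedge\rho).$$

Adding a point to the configuration cannot create $\mathcal A$. So by the Mecke formula, for every $\varphi\ge0$,
$$E\Big[\sum\varphi(\ell_i,\xi_i)\,\Big|\,\mathcal A\Big]\le E\sum\varphi(\ell_i,\xi_i).$$
In particular $E[T|\mathcal A]\le1/\lambda$, and $P(T>V(\rho)^2|\mathcal A)\le1/4$.

Let $Z'$ and $\xi_i'$ denote the first $d-1$ coordinates of $Z$ and $\xi_i$. Independent sign changes of the $\xi_i'$ preserve both the law of the point process and the event $\mathcal A$. By Chebyshev's inequality for these signs, and then by \eqref{moment},
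$$P(|Z'|>\rho\,|\,\mathcal A)\le E\Big[\sum(1\wedge|\xi_i|^2/\rho^2)\,\Big|\,\mathcal A\Big]\le h(\rho)/\lambda=1/4.$$
On $\mathcal A$ we also have $|Z_d|<\rho$. Thus $T\le V(\rho)^2$ and $|Z|\le2\rho$ with conditional probability at least $1/2$. Now \eqref{mecke} gives the claim for almost every $y$.

The right-hand side of the claim is lower semicontinuous in $y$, and $G_\HH(x,y)\ge E^y[t<\tau_\HH;\,G_\HH(x,X_t)]$. Letting $t\to0$ and using Fatou's lemma we get the claim for every $y$.
\end{proof}

The upper bound requires three lemmas. In the first two we fix $\rho>0$ and $0<\lambda\le h(\rho)$, and write
$$q=\lambda U_\lambda,\qquad Q=\lambda G^\lambda_\HH,\qquad\nu_\rho=\nu\one_{\{|z|>\rho\}},\qquad J=V(\rho)^2\min(\nu,\nu(\rho)).$$
The functions $q$ and $J$ are unimodal, $\|q\|=1$, $\|J\|\lesssim1$, and $Q(x,y)\le q(x-y)$. The first lemma says that convolution with $J$ costs no more than a shift of the argument.

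\begin{lem}\label{absorb}
\begin{itemize}
\item[(a)] If $F=q*F_1$, where $F_1$ is a finite unimodal measure, then $(J*F)(s)\lesssim F(s-3\rho)$ for $s>3\rho$.
\item[(b)] $J(s)\lesssim\lambda^{-1}h(\rho)\,q(s-4\rho)$ for $s>4\rho$.
\end{itemize}
\end{lem}
\begin{proof}
Let $\zeta$ be the time of the first jump longer than $\rho$, and let
$$\gamma(dz)=E\int_0^{\zeta\wedge\tau_{B(0,\rho)}}e^{-\lambda t}\one_{\{X_t\in dz\}}\,dt.$$
This measure lives on $B(0,\rho)$, and $\|\gamma\|\gtrsim V(\rho)^2$ by \eqref{pruitt}. The strong Markov property at $\zeta$ gives $U_\lambda\ge\gamma*\nu_\rho*U_\lambda$, and hence $F\ge\gamma*\nu_\rho*F$.

Let $\bar\gamma=\gamma/\|\gamma\|$ and let $\mu$ be the uniform distribution on $B(0,\rho)$. Since $J\le V(\rho)^2\nu_\rho+C\mu$, we obtain
$$\bar\gamma*J*F\lesssim F+\bar\gamma*\mu*F.$$
At a point of norm $s-\rho$ the left-hand side is at least $(J*F)(s)$, and the right-hand side is at most $2F(s-3\rho)$. Both profiles are continuous on $(0,\infty)$, so (a) holds for all $s>3\rho$.

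For (b) note that $(J*q)(s-\rho)\ge J(s)\,q(B(0,\rho))\ge J(s)\lambda\|\gamma\|$, and apply (a).
\end{proof}

\begin{lem}\label{beta}
Let $\Lambda=\delta_0+q+J*q$. For every $x\in\HH$ there is a measure $\beta_x$ on $\overline{B(x,2\rho)}$ with $\|\beta_x\|\lesssim V(x_d)/V(\rho)$ such that
\begin{align}
Q(x,z)&\le\int Q(w,z)\,(\beta_x+\beta_x*J)(dw),\qquad|z-x|>\rho,\label{beta1}\\
Q(x,z)\,dz&\le(\beta_x*\Lambda)(dz).\label{beta2}
\end{align}
\end{lem}
\begin{proof}
Let $D=B(x,\rho)\cap\HH$ and $t_0=V(\rho)^2$. By the Markov property, \eqref{pruitt} and \eqref{surv},
$$E^x\tau_D\le\int_0^{t_0}P^x(\tau_\HH>t)\,dt+P^x(\tau_\HH>t_0)\,E\tau_{B(0,2\rho)}\lesssim V(x_d)V(\rho).$$
By \eqref{exit} it follows that $P^x(X_{\tau_D}\in\HH)\lesssim V(x_d)/V(\rho)$. Put
$$\beta_x(dw)=P^x\big(X_{\tau_D}\in dw\cap\HH,\ |X_{\tau_D}-X_{\tau_D-}|\le\rho\big)+h(\rho)G_D(x,w)\,dw.$$
By the L\'evy system formula, the exits by a jump longer than $\rho$ contribute at most $G_D(x,\cdot)*\nu_\rho\le\beta_x*J$ to the law of $X_{\tau_D}$. Both claims now follow from the identity
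$$Q(x,z)=\lambda G^\lambda_D(x,z)+E^x[e^{-\lambda\tau_D}Q(X_{\tau_D},z)].$$
Its first term vanishes for $|z-x|>\rho$, and as a measure it is at most $\beta_x$.
\end{proof}

The third lemma is what allows the dilation to be arbitrarily small.

\begin{lem}\label{split}
Let $p$ be a unimodal probability density, $e$ a unit vector, $\rho>0$ and $j\ge2$. Put $n=p\one_{\{|\langle z,e\rangle|\le\rho\}}$. Then, pointwise on $\Rd$,
$$p^{*2j}\le9^j\big(n*n*p^{*(2j-2)}+p^{*j}(j\rho)\big).$$
\end{lem}
\begin{proof}
Write $p=n+f_++f_-$ with $f_\pm=p\one_{\{\pm\langle z,e\rangle>\rho\}}$, and expand the convolution power. Each of the $9^j$ terms contains two factors $n$, or $j$ factors $f_+$, or $j$ factors $f_-$. The functions $f_\pm^{*j}\le p^{*j}$ vanish on $B(0,j\rho)$, so they are bounded by $p^{*j}(j\rho)$. Convolving with the remaining factors preserves this bound.
\end{proof}

We can now estimate the Green function in all dimensions.

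\begin{thm}\label{mainW}
Let $d\ge1$ and $0<\eps<1$. There is $C=C(d,\eps)$ such that for every isotropic unimodal L\'evy process with unbounded $\psi$ and all distinct $x,y\in\HH$,
$$C^{-1}\,W((1+\eps)r,R)\le\frac{G_\HH(x,y)}{V(x_d)V(y_d)}\le C\,W((1-\eps)r,R).$$
\end{thm}
\begin{proof}
\emph{Lower bound.} If $r\ge R/2$, we apply Lemma \ref{lower} with $\rho=\eps r/2$ and use $x_d,y_d\le2r$. If $r<R/2$, then $R/4\le x_d,y_d\le R$. Lemma \ref{lower} with $\rho=R/4$ gives $G_\HH(x,y)\gtrsim V(R)^2W(R,R)$. By Lemma \ref{reflect},
$$G_\HH(x,y)\ge\int_0^\infty(p_t(r)-p_t(R))\,dt\ge V(R)^2\big(W(r,R)-W(R,R)\big).$$
Adding the two bounds we get $G_\HH(x,y)\gtrsim V(R)^2W(r,R)$.

\emph{Upper bound.} Let
$$\rho=\eps r/12,\qquad j=\lceil12/\eps\rceil,\qquad k=2j+2,\qquad\lambda_0=h(R)\le h(\rho).$$
We show the dependence of $q$ and $Q$ on $\lambda$ by a subscript when needed. For every $t>0$ we have $1\lesssim e^{-\lambda_0t}+\int_0^{\lambda_0}\lambda^{k-2}t^{k-1}e^{-\lambda t}d\lambda$. Hence
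\begin{equation}\label{decomp}
G_\HH(x,y)\lesssim\lambda_0^{-1}Q_{\lambda_0}(x,y)+\int_0^{\lambda_0}Q_\lambda^k(x,y)\,\frac{d\lambda}{\lambda^2},
\end{equation}
where $Q^k_\lambda$ is the $k$-th iterate of the kernel $Q_\lambda$.

We first prove that for $\lambda=\lambda_0$,
\begin{equation}\label{single}
Q(x,y)\lesssim\lambda V(x_d)V(y_d)\,q((1-\eps)r).
\end{equation}
If $r<R/2$, this follows from $Q\le q$ and $\lambda V(x_d)V(y_d)\approx1$. Let $r\ge R/2$, so that $\lambda\approx h(\rho)$. We apply \eqref{beta1} at $x$ and use the symmetry of $Q$. In the integral against $\beta_x$ we apply \eqref{beta1} at $y$. In the integral against $\beta_x*J$ we apply \eqref{beta2} at $y$. This gives
$$Q(x,y)\lesssim\|\beta_x\|\|\beta_y\|\,(q+J+J*q+J*J*q)(r-4\rho).$$
By Lemma \ref{absorb} the last factor is $\lesssim q(r-10\rho)$, and \eqref{single} follows.

Next let $0<\lambda\le\lambda_0$. We have
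$$Q^k(x,y)\le\iint Q(x,z)\,q^{*2j}(w-z)\,Q(y,w)\,dz\,dw.$$
We apply Lemma \ref{split} with $p=q$ and $e=(y-x)/r$. By \eqref{surv}, $\int Q(x,z)dz\lesssim\sqrt\lambda V(x_d)$. So the constant term in that lemma contributes $\lesssim\lambda V(x_d)V(y_d)\,q^{*j}(r)$.

In the other term we use \eqref{beta2} at both ends. The function $n*n$ vanishes outside the slab $|\langle z,e\rangle|\le2\rho$, and $\|n\|\lesssim\sqrt\lambda V(\rho)$ by \eqref{conc}. So this term contributes
$$\lesssim\|\beta_x\|\|\beta_y\|\|n\|^2\,(\Lambda*\Lambda*q^{*(2j-2)})(r-6\rho).$$
Here $\|\beta_x\|\|\beta_y\|\|n\|^2\lesssim\lambda V(x_d)V(y_d)$. We remove the factors $J$, of which each summand has at most two, by Lemma \ref{absorb}(a). We arrive at
\begin{equation}\label{multi}
Q^k(x,y)\lesssim\lambda V(x_d)V(y_d)\sum_{l=1}^{2j}q^{*l}((1-\eps)r).
\end{equation}

Finally, for all $s>0$ and $l\ge1$,
\begin{gather}
q_{\lambda_0}(s)=\int_0^\infty\lambda_0e^{-\lambda_0t}p_t(s)\,dt\le W(s,R),\label{qW}\\
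\int_0^{\lambda_0}q_\lambda^{*l}(s)\frac{d\lambda}\lambda=\int_0^\infty\frac{p_t(s)}t\int_0^{\lambda_0t}\frac{v^{l-1}e^{-v}}{(l-1)!}\,dv\,dt\le2W(s,R).\notag
\end{gather}
Substituting \eqref{single} and \eqref{multi} into \eqref{decomp} we obtain the upper bound.
\end{proof}

\section{Green function of $\HH\subset\Rd$, $d\ge3$}

Clearly $V(\rho)^2W(s,\rho)\le U(s)$. We show that for $d\ge3$ this inequality can be reversed after a dilation. We do it first with a large dilation and then with a small one.

\begin{lem}\label{bigdil}
If $d\ge3$, then $U(8s)\lesssim V(s)^2W(s/2,s)$ for $s>0$.
\end{lem}
\begin{proof}
Let $T=V(s)^2$, $w=W(s/2,s)$ and $a=s^dw$. By \eqref{conc} we have $U(B(0,s))\lesssim V(s)^2$ for all $s$, and $p_t(s/2)\lesssim s^{-d}(1\wedge(T/t)^{3/2})$. Splitting the time integral at $NT$, where $N\ge1$, we get $s^dU(s/2)\lesssim T(Na+N^{-1/2})$. We take $N=a^{-2/3}$ if $a\le1$, and use the bound on $U(B(0,s))$ otherwise. This yields
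\begin{equation}\label{third}
s^dU(s/2)\lesssim T\,(1\wedge a^{1/3}).
\end{equation}

Let $\zeta$ be the time of the first jump longer than $s$. Put $\tau=\tau_{B(0,s)}$ and $\theta=P(\tau<\zeta)$. If $\tau<\zeta$, then $s\le|X_\tau|\le2s$. By \eqref{pruitt} the process then spends an expected time $\gtrsim T$ in $\{s/2\le|z|\le5s/2\}$. Therefore $\theta T\lesssim s^dU(s/2)$, and $\theta\lesssim a^{1/3}$. If $\theta\ge1/2$, then $a\gtrsim1$ and the lemma follows from \eqref{third}.

Suppose that $\theta<1/2$, and let $L=\|\nu_s\|$. Then $1/2\le P(\zeta\le\tau)\le L\,E\tau$, so $L\gtrsim1/T$. Write
$$U=U^0+U^0*\nu_s*U,$$
where $U^0$ is the expected occupation measure up to time $\zeta$. Its mass is $1/L$. Outside $B(0,s)$ we have $U^0=E[\tau<\zeta;\,U^0(\cdot-X_\tau)]$. Using this three times, and then \eqref{third}, we get almost everywhere on $\{|z|\ge7s\}$
$$U^0(z)\le\theta^3U(s)\lesssim a\,s^{-d}T=Tw.$$

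Choose $s'>s$ with $\|\nu_{s'}\|=L/2$. Then $V(s')^2\le2/L\lesssim T$ and $\nu(s)|B(0,s')|\ge L/2$. Consequently $U(B(0,s'))\lesssim T$ and $L\,U(s')\lesssim LT/|B(0,s')|\lesssim T\nu(s)$. So everywhere
$$\nu_s*U\le\nu(s)\,U(B(0,s'))+L\,U(s')\lesssim T\nu(s).$$
Lemma \ref{absorb}(b) with $\rho=s/8$ and $\lambda=h(s)$, together with \eqref{qW}, gives $T\nu(s)\lesssim w$. Hence $U^0*\nu_s*U\lesssim Tw$. Since $U$ is nonincreasing, the lemma follows.
\end{proof}

\begin{lem}\label{smalldil}
If $d\ge3$ and $0<\eps<1$, then $U((1+\eps)s)\lesssim V(s)^2W(s,s)$ for $s>0$.
\end{lem}
\begin{proof}
Apply Lemma \ref{split} with $p=p_{t/2j}$, $\rho=\eps s/2$ and $j=\lceil32/\eps\rceil$, at the point $(1+\eps)se$. By \eqref{conc},
$$p_t((1+\eps)s)\lesssim\frac{V(s)^2}t\,p_{t(1-1/j)}(s)+p_{t/2}(16s).$$
We integrate this over $t\ge V(s)^2$, and for smaller $t$ we use $p_t((1+\eps)s)\le p_t(s)$. We get
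$$U((1+\eps)s)\lesssim V(s)^2W(s,s)+U(16s).$$
By Lemma \ref{bigdil}, $U(16s)\lesssim V(2s)^2W(s,2s)\lesssim V(s)^2W(s,s)$.
\end{proof}

\begin{thm}\label{mainU}
Let $d\ge3$ and $0<\eps<1$. There is $C=C(d,\eps)$ such that for every isotropic unimodal L\'evy process with unbounded $\psi$ and all distinct $x,y\in\HH$,
$$C^{-1}\frac{V(x_d)V(y_d)}{V(R)^2}\,U((1+\eps)r)\le G_\HH(x,y)\le C\,\frac{V(x_d)V(y_d)}{V(R)^2}\,U((1-\eps)r).$$
\end{thm}
\begin{proof}
The upper bound is immediate from Theorem \ref{mainW}. Let $s=\sqrt{1+\eps}\,r\le2R$. By Theorem \ref{mainW} we have $G_\HH(x,y)\gtrsim V(x_d)V(y_d)W(s,R)$. The function $T\mapsto T/(T+t)$ is increasing, and $V(s)\le2V(R)$. So by Lemma \ref{smalldil},
$$V(R)^2W(s,R)\gtrsim V(s)^2W(s,s)\gtrsim U((1+\eps)r).\qedhere$$
\end{proof}

\begin{cor}
If $d\ge3$ and $U(s)\le M\,U(2s)$ for all $s>0$, then \eqref{classical} holds with constants depending only on $d$ and $M$.
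\end{cor}

Under the assumptions of \cite{GK}, that is \eqref{scal} and $\sigma=0$, it is shown there that $U(s)$ is comparable with $s^{-d-2}V(s)^4\int_{|z|<s}|z|^2\nu(z)dz$. This function is doubling, so the corollary contains the half-space theorem of \cite{GK}.

The dilation cannot be dropped. The example below imitates, along a sequence of scales, a Brownian motion with rare and very long jumps. Processes of that kind serve in \cite{GK} as counterexamples to other estimates.

\begin{prop}\label{counter}
Let $d\ge3$, and let $X$ be the subordinate Brownian motion given by the complete Bernstein function
$$\phi(z)=z+\sum_{k\ge1}\frac1{k!}\,\frac{(k!)^2z}{1+(k!)^2z}.$$
Then the two-sided estimates of Theorems \ref{mainW} and \ref{mainU} both fail for $\eps=0$, even if the constants may depend on $X$. In particular \eqref{classical} is false.
\end{prop}
\begin{proof}
Let $\phi_n(z)=(n+1)!\,\phi\big(z/(n!(n+1)!)\big)$. As $n\to\infty$, the term $k=n$ tends to $z$, the term $k=n+1$ tends to $1$, and the sum of all the others tends to $0$. So $\phi_n(z)\to1+z$ for $z>0$. The process given by $\phi_n$ is a space-time rescaling of $X$, and we mark its objects by the index $n$. Both estimates are invariant under such rescalings.

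Fix $r\ge1$ and consider the two pairs of points
$$x=(0,\dots,0,1),\quad y=(r,0,\dots,0,1);\qquad\tilde x=(0,\dots,0,r),\quad\tilde y=(r,0,\dots,0,r).$$
For large $n$ we have $V_n\approx1$ on $[1,3r]$. So either estimate with $\eps=0$ would give
\begin{equation}\label{absurd}
G_{\HH,n}(\tilde x,\tilde y)\le C\,G_{\HH,n}(x,y)
\end{equation}
for large $n$, with $C$ independent of $r$.

Let $\kappa_n$ be the potential measure of the subordinator and $\mu_n$ its L\'evy measure. Let $\kappa_n^0\le\kappa_n$ be its expected occupation measure up to the first jump larger than $1$. The Laplace transforms of $\kappa_n$ and $\kappa_n^0$ are
$$\frac1{\phi_n(z)}\qquad\text{and}\qquad\Big(\phi_n(z)+\int_{(1,\infty)}e^{-zu}\mu_n(du)\Big)^{-1}.$$
The last integral is at most $-\phi_n''(z)$, which tends to $0$. So both measures converge vaguely to $e^{-u}du$. Since $\kappa_n([v,v+1])\le\kappa_n([0,1])\le e/\phi_n(1)$ and $g_u\lesssim u^{-d/2}$, we may pass to the limit in the integrals below.

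Put $Y(r)=\int_0^\infty g_u(r)e^{-u}du$. By Lemma \ref{reflect},
$$\liminf_nG_{\HH,n}(\tilde x,\tilde y)\ge Y(r)-Y(\sqrt5\,r).$$
For the pair $x,y$ the quotient in Theorem \ref{mainS} is at most $1$. Suppose that $S_t\ge4$ and no jump up to time $t$ exceeds $1$. Then $\rho_t\ge\sqrt{S_t}/2\ge1$, $N_t(\rho_t)\le4$ and $N_t(1)=S_t$, so the quotient is at most $4/S_t$. Therefore
$$G_{\HH,n}(x,y)\lesssim\int\frac{g_u(r)}{1+u}\,\kappa_n(du)+\int g_u(r)\,(\kappa_n-\kappa_n^0)(du)\longrightarrow\int_0^\infty\frac{g_u(r)e^{-u}}{1+u}\,du.$$
As $r\to\infty$, the measure $g_u(r)e^{-u}du$ concentrates near $u=r/2$. So the last integral is $o(Y(r))$, and so is $Y(\sqrt5\,r)$. This contradicts \eqref{absurd}.
\end{proof}

\section{Green function for the relativistic process}

Let $\phi(z)=(1+z)^{\alpha/2}-1$, where $0<\alpha\le2$. This is the relativistic process with $m=1$; other values of $m$ reduce to it by scaling. Put
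$$V_\alpha(s)=\phi(s^{-2})^{-1/2},\qquad\ell_\alpha(s)=\alpha+\frac1{\log(e+1/s)}.$$

\begin{thm}\label{rel}
For $d\ge1$ and distinct $x,y\in\HH$, with constants depending only on $d$,
$$G_\HH(x,y)\approx\frac{V_\alpha(x_d)V_\alpha(y_d)}{V_\alpha(R)^2}\int_r^{2R}\frac{V_\alpha(s)^2\,\ell_\alpha(s)}{s^{d+1}}\,ds.$$
\end{thm}
\begin{proof}
We have $V\approx V_\alpha$. Let $T=V(R)^2$. For $\lambda>0$ the function $\phi+\lambda$ is an unbounded complete Bernstein function. So $1/(\phi+\lambda)$ is the Laplace transform of a nonincreasing function $\kappa_\lambda$ (see \cite{SSV}). As $1/(t+T)=\int_0^\infty e^{-\lambda(t+T)}d\lambda$, we get
$$W(s,R)=\int_0^\infty g_u(s)w(u)\,du,\qquad w=\int_0^\infty e^{-\lambda T}\kappa_\lambda\,d\lambda,$$
and $w$ is nonincreasing. Moreover
$$\omega(z):=\int_0^\infty ue^{-zu}w(u)\,du=\phi'(z)\int_0^\infty\frac{te^{-t\phi(z)}}{t+T}\,dt\approx\frac{\phi'(z)}{\phi(z)(1+T\phi(z))}.$$
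Since $1-(1+z)^{-\alpha/2}\approx1\wedge\alpha\log(1+z)$, we have $z\phi'(z)/\phi(z)\approx\ell_\alpha(z^{-1/2})$. Thus $\omega(1/u)\approx u\,f(u)$, where
$$f(u)=\frac{\ell_\alpha(\sqrt u)}{1+T\phi(1/u)}$$
is increasing.

By monotonicity $u^2w(u)\lesssim\omega(1/u)$, that is, $w(u)\lesssim f(u)/u$. For $0<\delta<1$ we then have
$$uf(u)\lesssim\omega(1/u)\le\int_0^{\delta u}vw(v)\,dv+u^2w(\delta u)\lesssim\delta uf(u)+u^2w(\delta u).$$
Taking $\delta$ small we conclude that $w(u)\approx f(u)/u$. Since $f$ is increasing, it follows that
$$W(s,R)\approx\int_s^\infty v^{-d-1}f(v^2)\,dv,\qquad s>0,$$
and that $W(s,R)\lesssim W(2s,R)$. Theorem \ref{mainW} now gives $G_\HH(x,y)\approx V(x_d)V(y_d)W(r,R)$.

For $v\le2R$ we have $f(v^2)\approx\ell_\alpha(v)V_\alpha(v)^2/V_\alpha(R)^2$. For $v\ge2R$ we have $f(v^2)\le\ell_\alpha(v)\le(1+\log(v/R))\ell_\alpha(R)$. So the integral over $(2R,\infty)$ is dominated by the integral over $(R,2R)$, and the theorem follows.
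\end{proof}

\begin{rem}
For fixed $\alpha$ we have $V_\alpha(s)\approx s\vee s^{\alpha/2}$ and $\ell_\alpha\approx1$, with constants depending on $\alpha$. Theorem \ref{rel} then reduces to the estimates of \cite{GR} for the half-line and for half-spaces, with one correction. In the arXiv version of \cite{GR} the boundary factor for $d\ge2$ and $|x-y|\le3$ is printed as $((x_d\wedge y_d)/|x-y|)^{\alpha/2}\wedge1$. It should read $(x_dy_d/|x-y|^2)^{\alpha/2}\wedge1$, in agreement with the integral formula for the $1$-Green function quoted in that paper.
\end{rem}

\begin{thebibliography}{99}
\bibitem{AR} L. Addario-Berry, B. A. Reed, Ballot theorems for random walks with finite variance, arXiv:0802.2491.
\bibitem{BGR1} K. Bogdan, T. Grzywny, M. Ryznar, Density and tails of unimodal convolution semigroups, \emph{J. Funct. Anal.} 266 (2014).
\bibitem{BGR2} K. Bogdan, T. Grzywny, M. Ryznar, Barriers, exit time and survival probability for unimodal L\'evy processes, \emph{Probab. Theory Related Fields} 162 (2015); arXiv:1307.0270.
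\bibitem{BGR3} K. Bogdan, T. Grzywny, M. Ryznar, Dirichlet heat kernel for unimodal L\'evy processes, \emph{Stochastic Process. Appl.} 124 (2014); arXiv:1402.4589.
\bibitem{CK} Z.-Q. Chen, P. Kim, Global Dirichlet heat kernel estimates for symmetric L\'evy processes in half-space, \emph{Acta Appl. Math.} 146 (2016); arXiv:1504.04673.
\bibitem{CKS} Z.-Q. Chen, P. Kim, R. Song, Global heat kernel estimates for relativistic stable processes in half-space-like open sets, \emph{Potential Anal.} 36 (2012).
\bibitem{CKK} S. Cho, J. Kang, P. Kim, Estimates of Dirichlet heat kernels for unimodal L\'evy processes with low intensity of small jumps, arXiv:1901.08745.
\bibitem{E} C. G. Esseen, On the concentration function of a sum of independent random variables, \emph{Z. Wahrsch. Verw. Gebiete} 9 (1968).
\bibitem{GK} T. Grzywny, M. Kwa\'snicki, Potential kernels, probabilities of hitting a ball, harmonic functions and the boundary Harnack inequality for unimodal L\'evy processes, \emph{Stochastic Process. Appl.} 128 (2018); arXiv:1611.10304.
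\bibitem{GR} T. Grzywny, M. Ryznar, Two-sided optimal bounds for Green functions of half-spaces for relativistic $\alpha$-stable process, \emph{Potential Anal.} 28 (2008); arXiv:0706.1175.
\bibitem{KM} P. Kim, A. Mimica, Estimates of Dirichlet heat kernels for subordinate Brownian motions, \emph{Electron. J. Probab.} 23 (2018); arXiv:1708.08606.
\bibitem{KSV} P. Kim, R. Song, Z. Vondra\v cek, Global uniform boundary Harnack principle with explicit decay rate and its application, \emph{Stochastic Process. Appl.} 124 (2014).
\bibitem{KMR} M. Kwa\'snicki, J. Ma\l ecki, M. Ryznar, Suprema of L\'evy processes, \emph{Ann. Probab.} 41 (2013).
\bibitem{OV} S. Ott, Y. Velenik, Finite-time trajectorial estimates for inhomogeneous random walks, arXiv:2511.09274.
\bibitem{PU} J. Pitman, G. Uribe Bravo, The convex minorant of a L\'evy process, \emph{Ann. Probab.} 40 (2012).
\bibitem{P} W. E. Pruitt, The growth of random walks and L\'evy processes, \emph{Ann. Probab.} 9 (1981).
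\bibitem{SSV} R. L. Schilling, R. Song, Z. Vondra\v cek, \emph{Bernstein Functions}, 2nd ed., de Gruyter, 2012.
\bibitem{SA} E. Sparre Andersen, On the fluctuations of sums of random variables I, II, \emph{Math. Scand.} 1 (1953) and 2 (1954).
\bibitem{Sp} F. Spitzer, A combinatorial lemma and its application to probability theory, \emph{Trans. Amer. Math. Soc.} 82 (1956).
\bibitem{TT} Y. Tamura, H. Tanaka, On a fluctuation identity for multidimensional L\'evy processes, \emph{Tokyo J. Math.} 25 (2002).
\bibitem{W} T. Watanabe, The isoperimetric inequality for isotropic unimodal L\'evy processes, \emph{Z. Wahrsch. Verw. Gebiete} 63 (1983).
\end{thebibliography}

\end{document}
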